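\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\FPdim}{\operatorname{FPdim}}

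\begin{document}

\title{Formal codegrees of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

This paper shows that the arithmetic theory of formal codegrees needs neither characteristic zero nor semisimplicity.

A nonzero algebraic integer $f$ is called a \emph{$d$-number} if $f/\sigma(f)$ is an algebraic unit for all $\sigma\in\Gal(\overline\QQ/\QQ)$. Ostrik \cite{O2} proved that the formal codegrees of a fusion category over $\CC$ are $d$-numbers. They are also cyclotomic \cite{ENO1}, and they divide the global dimension \cite{O2}. These facts are among the main tools for showing that a fusion ring has no categorification. Their proofs use the $S$-matrix of the Drinfeld center, and so they break down when the center is not semisimple. As far as we know, it has been open whether Ostrik's theorem holds for all fusion categories in positive characteristic, and whether it holds for non-semisimple categories. We answer both questions affirmatively.

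Let $\C$ be a finite tensor category over an algebraically closed field $\Bbbk$ of characteristic $p\ge0$. Let $\Gr(\C)$ be its Grothendieck ring, and let $P_V$ denote the projective cover of a simple object $V$.

\begin{definition}
Let $\rho$ be an irreducible complex representation of $\Gr(\C)$ with character $\chi$. We call $\rho$ \emph{admissible} if either $\dim\rho=1$, or $V\cong V^{**}$ for all simple $V\in\C$. The \emph{codegree} of such a representation is
\[
f_\rho=\frac1{\dim\rho}\sum_V\chi(V^*)\,\chi(P_V),
\]
where $V$ runs over the simple objects.
\end{definition}

If $\C$ is a fusion category, then every $\rho$ is admissible and the $f_\rho$ are the usual formal codegrees, which are positive. For $\dim\rho=1$ the definition is that of \cite{EGNO2}. The codegree of the character $\FPdim$ is $\FPdim(\C)$.

Here is the first of our two main results.

\begin{theorem}\label{Th1}
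Let $\C$ be a finite tensor category over a field $\Bbbk$ as above, and let $\rho$ be admissible with $f=f_\rho\ne0$. Then $f$ is a cyclotomic $d$-number. Moreover, for each $\sigma\in\Gal(\overline\QQ/\QQ)$ there is $z\in\Gr(\C)$ with
\[
\rho(z)=\frac{f}{\sigma(f)}\cdot\id .
\]
\end{theorem}

Thus a fusion ring that fails Ostrik's test has no categorification in any characteristic. No pivotal structure is assumed, and the global dimension may vanish.

For a semisimple Hopf algebra over $\CC$, the codegrees divide the dimension; this is the Kac--Zhu class equation. Without semisimplicity this is false (Example~\ref{ex}). The second main result gives a substitute.

\begin{theorem}\label{Th2}
Let $H$ be a finite dimensional Hopf algebra over $\CC$.
\begin{enumerate}
\item[(i)] Every nonzero codegree of a one-dimensional representation of $\Gr(\Rep H)$ divides a power of $\dim H$.
\item[(ii)] Let $\varphi$ be a Hopf algebra automorphism of $H$ of finite order. Then $\Tr(\varphi)$ is either zero or a $d$-number dividing a power of $\ord(\varphi)\dim H$.
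\item[(iii)] Every nonzero trace of an even power of the antipode is a $d$-number dividing a power of $\dim H$.
\end{enumerate}
\end{theorem}

Divisibility is always understood in the ring of algebraic integers.

The proof of Theorem~\ref{Th1} rests on one observation. The rotation operators on the spaces $\Hom(X^{\ot k},\be)$ are defined over a finitely generated field that does not depend on $k$. This forces strong congruences between their traces. In the $\ell$-adic limit the congruences become an exact formula for the $\ell$-th Frobenius--Schur indicator in terms of the Frobenius automorphism at $\ell$.

We give three applications. The first extends a known restriction on near-group fusion rules to all characteristics. The second shows that in characteristic $\neq2$ the rule $X\ot X=\be\oplus mX$ with $m$ odd forces $m=1$. The third shows that Kac--Zhu divisibility holds for all complex Hopf algebras of prime power dimension. We do not settle the rank two problem for even $m$, and we prove Theorem~\ref{Th2} only for Hopf algebras in characteristic zero.

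Section~\ref{S2} collects the background. Section~\ref{S3} contains the basic congruence. Theorems~\ref{Th1} and \ref{Th2} are proved in Sections~\ref{S4} and \ref{S5}, and the applications in Section~\ref{S6}. Section~\ref{S7} compares the results with earlier work, and Section~\ref{S8} lists what remains open.

\section{Preliminaries}\label{S2}

Our conventions on tensor categories are those of \cite{EGNO1}.

\subsection{Grothendieck groups}

Let $K_0=K_0(\C)$ be the Grothendieck group of projective objects, with basis $\{P_V\}$. It is a bimodule over $\Gr=\Gr(\C)$, and a ring (in general without unit) under the tensor product. The natural map $c:K_0\to\Gr$ is a bimodule map, and $PQ=c(P)Q=Pc(Q)$. We evaluate representations of $\Gr$ on $K_0$ through $c$.

Put $\lambda(P)=\dim\Hom(P,\be)$. Since $\Hom(X\ot P,\be)\cong\Hom(P,{}^*X)$, the pairing
\begin{equation}\label{pair}
\Gr\times K_0\to\ZZ,\qquad (x,P)\mapsto\lambda(xP),
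\end{equation}
is perfect. If $\C$ is pivotal, then $\lambda(xP)=\lambda(Px)$.

\subsection{Codegrees} (\cite{O2,EGNO2})

For the character $\chi$ of an irreducible representation $\rho$, put
\[
\alpha_\chi=\sum_V\chi(V^*)P_V\in K_0\ot\CC .
\]
This element is determined by the identity
\begin{equation}\label{alpha}
\lambda(x\alpha_\chi)=\chi(x),\qquad x\in\Gr .
\end{equation}
By definition $\chi(\alpha_\chi)=f_\rho\dim\rho$.

\begin{lemma}\label{idem}
\begin{enumerate}
\item[(i)] We have $(\ker\rho)\,\alpha_\chi=0$, and $\alpha_\chi$ acts by zero in every irreducible representation not isomorphic to $\rho$.
\item[(ii)] If $\C$ is pivotal, then $\alpha_\chi$ commutes with $\Gr$, acts in $\rho$ by the scalar $f_\rho$, and satisfies $\alpha_\chi^2=f_\rho\alpha_\chi$.
\item[(iii)] The codegree of an admissible representation is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
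If $y\in\ker\rho\subset\Gr\ot\CC$, then $\lambda(xy\alpha_\chi)=\chi(xy)=0$ for all $x$, so $y\alpha_\chi=0$. Some such $y$ acts as the identity in a given irreducible representation not isomorphic to $\rho$. This proves (i).

Suppose that $\lambda(xP)=\lambda(Px)$ for all $x$ and $P$. Then $\lambda(xy\alpha_\chi)=\chi(xy)=\chi(yx)=\lambda(x\alpha_\chi y)$, so $\alpha_\chi$ commutes with $\Gr$. Hence it acts in $\rho$ by a scalar, and taking the trace shows that the scalar is $f_\rho$. Applying (i) to $c(\alpha_\chi)-f_\rho$ gives (ii).

The hypothesis on $\lambda$ holds whenever all simple objects are isomorphic to their double duals. In that case $f_\rho$ is an eigenvalue of an element whose coefficients are algebraic integers. For $\dim\rho=1$, (iii) is clear from the definition.
\end{proof}

\subsection{The pivotal cover}\label{cover} (\cite{Sh1}, \cite[Section 2]{EN})

Let $\delta$ be the double dual functor, and let $D$ be the distinguished invertible object of $\C$. By \cite{ENO2}, $\delta^2$ is isomorphic as a tensor functor to conjugation by $D$. Hence $\delta$ generates an action of $\ZZ/e\ZZ$ on $\C$, where $e=2\ord(D)$. The equivariantization $\tC$ is a pivotal finite tensor category. The forgetful functor $F:\tC\to\C$ has a left adjoint $\Ind$, and $F\Ind\cong\bigoplus_{i=0}^{e-1}\delta^i$. None of this depends on the characteristic.

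\begin{lemma}\label{red}
If $\rho$ is admissible, then $\tilde\rho=\rho\circ F$ is irreducible, and $f_{\tilde\rho}$ is a positive integer multiple of $f_\rho$.
\end{lemma}

\begin{proof}
By adjunction, $\alpha_{\chi\circ F}=\Ind(\alpha_\chi)$. Therefore
\[
f_{\tilde\rho}\dim\rho=\sum_{i=0}^{e-1}\chi(\delta^i\alpha_\chi).
\]
If $\delta$ acts trivially on $\Gr$, then $F\Ind$ is multiplication by $e$. So $F$ is surjective on complexified Grothendieck rings, $\tilde\rho$ is irreducible, and $f_{\tilde\rho}=ef_\rho$.

If $\dim\rho=1$, note that $\delta^i\alpha_\chi=\alpha_{\chi\circ\delta^{-i}}$. By Lemma~\ref{idem}(i), the $i$-th summand is $f_\rho$ when $\chi\circ\delta^{-i}=\chi$, and is zero otherwise.
\end{proof}

\subsection{Rotations and indicators}\label{rot} (\cite{NS})

Let $X\in\C$ be equipped with an isomorphism $X\to X^{**}$. Put
\[
W_k(X)=\Hom(\be,(X^*)^{\ot k})\cong\Hom(X^{\ot k},\be).
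\]
Moving the first tensor factor to the last place by means of duality defines the \emph{rotation operator} $r_k(X)$ on $W_k(X)$. Its $k$-th power is the operator induced by $\delta$ and the chosen isomorphism.

Now let $\C$ be pivotal, and use the pivotal isomorphisms. Then
\begin{equation}\label{pow}
r_k(X)^k=\id,\qquad r_{dk}(X)^d=r_k(X^{\ot d}).
\end{equation}

Fix an embedding of the group of roots of unity of $\Bbbk$ into $\CC^\times$, taking the identity if $\Bbbk=\CC$. The \emph{Brauer trace} of an operator of finite order prime to $p$ is the sum of the images of its eigenvalues. For $k$ nonzero in $\Bbbk$, let $\nu_k(X)$ be the Brauer trace of $r_k(X)$.

\begin{lemma}\label{trace}
Let $\C$ be pivotal and let $\ell\ne p$ be a prime. Then $\nu_\ell$ defines an additive map $K_0\to\ZZ[\zeta_\ell]$ such that $\nu_\ell(xP)=\nu_\ell(Px)$ for $x\in\Gr$ and $P\in K_0$.
\end{lemma}

\begin{proof}
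The space $W_\ell(P\oplus Q)$ is a direct sum indexed by the words of length $\ell$ in two letters, and the rotation permutes the words cyclically. The nonconstant words contribute a free $\Bbbk[\ZZ/\ell\ZZ]$-module, on which the Brauer trace is zero. This proves additivity. Moving a single factor $P^*$ from the first place to the last gives an isomorphism $W_\ell(X\ot P)\to W_\ell(P\ot X)$ which commutes with the rotations.
\end{proof}

\subsection{Fields of definition}\label{field}

For a fixed $X$, all the operators $r_k(X)$, $k\ge1$, are defined over one finitely generated subfield of $\Bbbk$. Indeed, write $\C$ as the category of modules over a finite dimensional algebra $A$. The tensor product is given by a finite dimensional $(A,A\ot A)$-bimodule, and the associativity and unit constraints are bimodule maps. The spaces $W_k(X)$ and the operators $r_k(X)$ are built from these data, the objects $\be$, $X^*$, $X^{**}$, and finitely many morphisms. It suffices to adjoin all their structure constants to the prime field.

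\subsection{Hopf algebras}\label{hopf}

Let $H$ be a Hopf algebra of finite dimension $n$ over $\CC$, with antipode $S$. By Radford's formula \cite{R} and the Nichols--Zoeller theorem \cite{NZ}, the order of $S^4$ divides $n$.

We also use the finiteness of the quasi-exponent \cite{EG}. Put
\[
T_k(h)=h_1S^{-2}(h_2)\cdots S^{-2k+2}(h_k),\qquad T_0(h)=\varepsilon(h)1 .
\]
There is a positive integer such that for each of its multiples $N$ one has
\begin{equation}\label{qexp}
\sum_{i=0}^M(-1)^i\binom Mi T_{Ni}=0\quad\text{for some }M .
\end{equation}

\section{Operators with roots of large order}\label{S3}

\begin{lemma}\label{key}
Let $K$ be a finitely generated field. Let $\ell$ be a prime and $M$ a positive integer, both nonzero in $K$. There is a constant $\kappa$ with the following property. If $j\ge\kappa$ and $h$ is an operator on a finite dimensional $K$-vector space with $h^{M\ell^j}=\id$, then every eigenvalue of $h^{\ell^j}$ whose order is divisible by $\ell$ has multiplicity divisible by $\ell^{j-\kappa}$.
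\end{lemma}

\begin{proof}
We may enlarge $K$ so that it contains the roots of unity of order $M\ell^2$. Being finitely generated, $K$ contains only finitely many roots of unity of $\ell$-power order; let their number be $\ell^\kappa$. For $i\ge\kappa$, a primitive $\ell^i$-th root of unity has degree $\ell^{i-\kappa}$ over $K$.

Let $\xi\in K$ be an eigenvalue of $h^{\ell^j}$ of order divisible by $\ell$, and let $\zeta$ be an eigenvalue of $h$ with $\zeta^{\ell^j}=\xi$. The order of $\zeta$ is divisible by $\ell^{j+1}$, so its degree over $K$ is divisible by $\ell^{j-\kappa}$. All conjugates of $\zeta$ over $K$ are $\ell^j$-th roots of $\xi$, and they have the same multiplicity as eigenvalues of $h$. Summing over the Galois orbits gives the claim.
\end{proof}

\begin{corollary}\label{cong}
Let $\C$ be pivotal, $P\in\C$ projective, and $\ell\neq p$ a prime. There is $\kappa$ such that for all $j\ge\kappa$
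\[
\nu_\ell(P^{\ell^j})\equiv\lambda(P^{\ell^{j+1}})\pmod{\ell^{j-\kappa}\,\ZZ[\zeta_\ell]} .
\]
\end{corollary}

\begin{proof}
By Subsection~\ref{field}, Lemma~\ref{key} applies to $h=r_{\ell^{j+1}}(P)$ with $M=\ell$ and with a field $K$ independent of $j$. By \eqref{pow}, the left side is the Brauer trace of $h^{\ell^j}$. The right side is the dimension of the space on which $h$ acts.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{S4}

By Lemma~\ref{red} it is enough to prove the theorem for $\tC$ and $\tilde\rho$. Indeed, a rational factor does not change $f/\sigma(f)$, and an element $z$ for $\tilde\rho$ gives the element $F(z)$ for $\rho$. So in this section $\C$ is pivotal.

Let $L$ be the number field generated by the values of $\chi$, and $\OO_L$ its ring of integers. Note that $f\in L$. Put $\alpha=\alpha_\chi$, and let the embeddings $\tau:L\to\CC$ act on $K_0\ot L$ through the coefficients. The functions $\tau\chi$ are the characters of pairwise non-isomorphic irreducible representations. By Lemma~\ref{idem}, the elements $\tau(\alpha/f)$ are nonzero orthogonal central idempotents of $K_0\ot\CC$. Hence
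\[
\iota:L\to K_0\ot\QQ,\qquad \iota(x)=\sum_\tau\tau(x\alpha/f),
\]
is an injective ring homomorphism, not necessarily unital, with central image. By \eqref{alpha},
\begin{equation}\label{lam}
\lambda(\iota x)=\dim\rho\cdot\Tr_{L/\QQ}(x/f).
\end{equation}

Call a prime $\ell\ne p$ \emph{good} if it is unramified in $L$ and $\iota(\OO_L)\subset K_0\ot\ZZ_\ell$. Only finitely many primes are not good. For a good prime, $\OO_L\ot\ZZ_\ell$ is a product of unramified extensions of $\ZZ_\ell$. Let $\Phi$ be its Frobenius automorphism.

\begin{proposition}\label{frob}
If $\ell$ is good, then for all $x\in\OO_L\ot\ZZ_\ell$ we have
\[
\nu_\ell(\iota x)=\lambda(\iota\,\Phi x)\quad\text{in }\ \ZZ[\zeta_\ell]\ot\ZZ_\ell .
\]
\end{proposition}

\begin{proof}
Both sides are $\ZZ_\ell$-linear, and the Teichm\"uller representatives span $\OO_L\ot\ZZ_\ell$. So we may assume that $x$ is one of them. Then $\Phi x=x^\ell$, and $x^{\ell^j}=x$ for infinitely many $j$.

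Choose a projective object $P$ whose class is congruent to $\iota x$ modulo $\ell$. Since $\iota x$ is central, the binomial formula gives $P^{\ell^j}\equiv(\iota x)^{\ell^j}$ modulo $\ell^{j+1}$. Therefore, along the values of $j$ just mentioned, $P^{\ell^j}$ tends $\ell$-adically to $\iota x$, and $P^{\ell^{j+1}}$ tends to $\iota\,\Phi x$. Now pass to the limit in Corollary~\ref{cong}.
\end{proof}

The left side of this identity is defined over the algebraic integers, while the right side involves a Frobenius automorphism. Comparing them will prove the theorem.

Fix a good prime $\ell$ and a $\ZZ$-linear map $\ZZ[\zeta_\ell]\to\ZZ$ sending $1$ to $1$. Composing it with $\nu_\ell$, we get an additive map $\nu:K_0\to\ZZ$. As \eqref{pair} is perfect, there is a unique $z\in\Gr$ with $\nu(P)=\lambda(zP)$ for all $P$. By Lemma~\ref{trace},
\[
\lambda(zyP)=\nu(yP)=\nu(Py)=\lambda(zPy)=\lambda(yzP),\qquad y\in\Gr,
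\]
so $z$ is central. Thus $\rho(z)$ is a scalar $u\in\OO_L$, and $z\,\iota(x)=\iota(ux)$ by Lemma~\ref{idem}(i).

Proposition~\ref{frob} remains true with $\nu$ in place of $\nu_\ell$. Together with \eqref{lam} it gives
\[
\Tr(xu/f)=\Tr(\Phi(x)/f)=\Tr\bigl(x\,\Phi^{-1}(1/f)\bigr),\qquad x\in\OO_L\ot\ZZ_\ell .
\]
The trace form is nondegenerate, so
\begin{equation}\label{main}
u/f=\Phi^{-1}(1/f)\quad\text{in }L\ot\QQ_\ell .
\end{equation}

Let $\widetilde L$ be the Galois closure of $L$, and let $\sigma\in G=\Gal(\widetilde L/\QQ)$. By the Chebotarev density theorem we can choose the good prime $\ell$, and a prime $\mathfrak l$ of $\widetilde L$ above it, so that the Frobenius element of $\mathfrak l$ is $\sigma^{-1}$. Every $\tau\in G$ induces a homomorphism $L\ot\QQ_\ell\to\widetilde L_{\mathfrak l}$, which satisfies $\tau\Phi^{-1}=\sigma\tau$. Applying it to \eqref{main}, we find
\[
\tau(u/f)=\sigma\tau(1/f),\qquad\tau\in G .
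\]

For $\tau=1$ this says that $u=f/\sigma(f)$, which is the last assertion of the theorem. Since $u$ is an algebraic integer of norm $1$, it is a unit. Hence $f$ is a $d$-number.

For general $\tau$ the identity now reads $\tau\sigma(f)=\sigma\tau(f)$. So the commutator subgroup of $G$ fixes $f$, and $f$ is cyclotomic by the Kronecker--Weber theorem. Theorem~\ref{Th1} is proved.

\section{Proof of Theorem \ref{Th2}}\label{S5}

Let $n=\dim H$, and let $\Lambda\in H$ be a nonzero left integral. The operators to which we apply Lemma~\ref{key} in this section are defined over the field generated by the structure constants of $H$.

An element $\sum v\ot w$ of a tensor product of two $H$-modules is invariant if and only if
\begin{equation}\label{inv}
\sum v\ot hw=\sum S(h)v\ot w\qquad\text{for all }h\in H .
\end{equation}
Consequently, if $\psi$ is a linear map with $\psi(hv)=S^{-2}(h)\psi(v)$, then $v\ot w\mapsto w\ot\psi(v)$ takes invariants to invariants. This is the explicit form of the rotation.

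\begin{lemma}\label{ordS}
Every prime divisor of $\ord(S^2)$ divides $n$.
\end{lemma}

\begin{proof}
By Subsection~\ref{hopf}, only the prime $2$ is in question. Let $n$ be odd, and put $\omega=S^{2n}$. Then $\omega^2=\id$, and we must show that $\omega=\id$.

Let $k=2^j$, and let $r$ be the rotation of $(H^{\ot k})^H$ defined by $\psi=S^{-2}$. The operator $h=r^n$ satisfies $h^k=\omega^{\ot k}$. The map $w\mapsto\Lambda(1\ot w)$ identifies $H^{\ot(k-1)}$ with $(H^{\ot k})^H$, and $\omega(\Lambda)=\pm\Lambda$. So Lemma~\ref{key} with $\ell=M=2$ gives
\[
\pm\Tr(\omega)^{k-1}\equiv n^{k-1}\pmod{2^{j-\kappa}} .
\]
Both $n$ and $\Tr(\omega)$ are odd integers, so their $k$-th powers are congruent to $1$ modulo $2^j$. Hence $\Tr(\omega)\equiv\pm n$ modulo $2^{j-\kappa}$ for all large $j$. This forces $\omega=\pm\id$, and $\omega(1)=1$ fixes the sign.
\end{proof}

In the next three statements we assume that $H$ is \emph{pivotal}, that is, $S^2(h)=ghg^{-1}$ for a grouplike element $g$. Put $\Psi_k(h)=h_1\cdots h_k$ and $\Psi_0(h)=\varepsilon(h)1$.

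\begin{lemma}\label{period}
There is a positive integer $N$, all of whose prime divisors divide $n$, such that $\Psi_k$ is a polynomial function of $k$ on each residue class modulo $N$.
\end{lemma}

\begin{proof}
Let $R=\sum h_i\ot h^i\in H\ot H^*$ be the canonical element. It is invertible, and $R^k=\sum\Psi_k(h_i)\ot h^i$. So we need an $N$ of the stated kind with $R^N$ unipotent.

We have $T_k(h)=\Psi_k(hg^{-1})g^k$. Choosing $N$ in \eqref{qexp} with $g^N=1$, we get $(1-R^N)^M=0$. Let $q$ be a prime not dividing $n$, and write $N=q^aN'$ with $q\nmid N'$. It suffices to show that $R^{N'}$ is unipotent. After increasing $a$ we may assume that $q^a\equiv1\pmod{N'}$.

Let $t(k)$ be the trace of left multiplication by $R^k$ on $H\ot H^*$. Let $x\in H$ be the regular character of $H^*$ divided by $n$. Since $H^*\ot H^*$ is a free $H^*$-module of rank $n$, the element $x$ is idempotent. Its iterated coproducts are cyclically invariant, so its action on $H^{\ot k}$ commutes with the shift
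\[
s(v_1\ot\dots\ot v_k)=v_2\ot\dots\ot v_k\ot v_1 .
\]
For linear operators $a_1,\dots,a_k$ on any vector space of finite dimension,
\begin{equation}\label{shift}
\Tr\bigl(s\circ(a_1\ot\dots\ot a_k)\bigr)=\Tr(a_1\cdots a_k).
\end{equation}
The module $H^{\ot d}$ is free of rank $n^{d-1}$. Hence for every divisor $d$ of $k$,
\[
\Tr(s^d|_{xH^{\ot k}})=\Tr\bigl(\Psi_{k/d}(x)|_{H^{\ot d}}\bigr)=n^{d-2}\,t(k/d).
\]

Take $k=q^jN$, and apply Lemma~\ref{key} to $s|_{xH^{\ot k}}$ with $\ell=q$ and $M=N$. The eigenvalues of $s^{q^j}$ of order prime to $q$ are equal to their $q^a$-th powers. Therefore
\[
n^{q^j-2}\,t(N)\equiv n^{q^{j+a}-2}\,t(N')\pmod{q^{j-\kappa}} .
\]
The two powers of $n$ are prime to $q$ and congruent modulo $q^j$. Since $j$ is arbitrary, $t(N')=t(N)=n^2$. But $t(N')$ is a sum of $n^2$ roots of unity, so they are all equal to $1$.
\end{proof}

\begin{lemma}\label{poly}
For a projective $H$-module $P$, the number $\nu_k(P)$ is a polynomial function of $k\geq 1$ on each residue class modulo $N$.
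\end{lemma}

\begin{proof}
Let $Q=P^*$. The module $\End_\CC(Q)$ is projective, so all its invariants lie in the image of $\Lambda$. Thus there is a linear map $\pi:Q\to Q$ with $\Lambda_1\pi S(\Lambda_2)=\id_Q$. By \eqref{inv}, the operator $\Lambda\circ(\pi\ot\id)$ is a projection of $Q^{\ot k}$ onto its invariants. The rotation is the restriction of $s\circ(g^{-1}\ot\id)$ to the invariants. So \eqref{shift} gives
\[
\nu_k(P)=\Tr_Q\bigl(g^{-1}\Lambda_1\,\pi\,\Psi_{k-1}(\Lambda_2)\bigr),
\]
and Lemma~\ref{period} applies.
\end{proof}

\begin{proposition}\label{piv}
Theorem~\ref{Th2}(i) holds for pivotal $H$.
\end{proposition}

\begin{proof}
Let $\chi$ be a one-dimensional representation with codegree $f\ne0$. Write $\alpha=\alpha_\chi=\sum c_VP_V$, and put $\nu_k(\alpha)=\sum c_V\nu_k(P_V)$.

There are infinitely many good primes $\ell\equiv1\pmod N$ which split completely in $L$. For them $\Phi=\id$, so by Proposition~\ref{frob} the maps $\nu_\ell$ and $\lambda$ agree on $\iota(L)$. The element $\alpha$ lies in the complex span of $\iota(L)$, whence $\nu_\ell(\alpha)=\lambda(\alpha)=1$. By Lemma~\ref{poly},
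\[
\nu_k(\alpha)=1\qquad\text{for all }k\equiv1\pmod N .
\]

Let $q$ be a prime not dividing $n$, and $\mathfrak q$ a prime ideal above $q$ in the ring of all algebraic integers. Since $q\nmid N$, we can take $k=q^j\equiv1\pmod N$ with $j\geq 1$. The eigenvalues of $r_k$ are then congruent to $1$ modulo $\mathfrak q$, so $\nu_k(P_V)\equiv\lambda(P_V^k)$. In an associative algebra of characteristic $q$, the $k$-th power map is additive modulo commutators, and $\lambda$ vanishes on commutators. Using Lemma~\ref{idem}(ii), we obtain
\[
f^{k-1}=\lambda(\alpha^k)\equiv\sum_Vc_V^k\,\lambda(P_V^k)\equiv\nu_k(\alpha)^k=1\pmod{\mathfrak q}.
\]
Hence $f\notin\mathfrak q$. So every prime ideal containing $f$ contains $n$, and $f$ divides a power of $n$.
\end{proof}

Now let $H$ be arbitrary. The group $\Gamma$ generated by $S^2$ and $\varphi$ is finite and abelian. The Hopf algebra $\widetilde H=H\rtimes\Gamma$ is pivotal, with $g=S^2\in\Gamma$. By Lemma~\ref{ordS}, every prime divisor of $\dim\widetilde H$ divides $n\ord(\varphi)$.

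To prove (i), take $\varphi=\id$. The proof of Lemma~\ref{red} applies to the restriction functor $\Rep\widetilde H\to\Rep H$. It shows that a positive integer multiple of $f$ is a codegree for $\widetilde H$. So (i) follows from Proposition~\ref{piv}.

To prove (ii), regard $\varphi$ as a grouplike element of $\widetilde H$, and put $\chi(V)=\Tr_V(\varphi)$. This is a one-dimensional representation of $\Gr(\Rep\widetilde H)$. In any finite dimensional complex algebra, the trace of $y\mapsto ayb$ is $\sum_V\Tr_{P_V}(a)\Tr_V(b)$. Hence the codegree of $\chi$ is the trace of conjugation by $\varphi$ on $\widetilde H$, which is $|\Gamma|\Tr(\varphi|_H)$. Now apply Theorem~\ref{Th1} and Proposition~\ref{piv}.

Finally, (iii) follows from (ii) and Lemma~\ref{ordS}.

\section{Applications}\label{S6}

\subsection{Near-group fusion rules}

\begin{proposition}\label{near}
Let $\C$ be a fusion category in any characteristic, whose non-invertible simple objects all have the same irrational Frobenius--Perron dimension $d$. Let $X$ be one of them. Suppose that $X\ot X^*$ has $h$ invertible and $m$ non-invertible simple summands, counted with multiplicity. Then $h$ divides $m$.

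In particular, if $\C$ has near-group fusion rules $X\ot X=\bigoplus_{g\in G}g\oplus mX$ and $\FPdim(X)$ is irrational, then $|G|$ divides $m$.
\end{proposition}

\begin{proof}
We have $d^2=h+md$. Let $d'=-h/d$ be the conjugate of $d$. Suppose that $\C$ has $a$ invertible and $b$ non-invertible simple objects. By Lemma~\ref{idem}(i), $a+bdd'=0$. So the codegree of $\FPdim$ is $f=a+bd^2=bd(d-d')$. If $f'$ is its conjugate, then
\[
\frac f{f'}=-\frac d{d'}=1+\frac mh\,d .
\]
By Theorem~\ref{Th1}, this number lies in $\FPdim(\Gr(\C))=\ZZ+\ZZ d$.
\end{proof}

\subsection{Fusion categories of rank two}

\begin{proposition}\label{rank2}
Let $\C$ be a fusion category in characteristic $p\ne2$ with simple objects $\be$ and $X$, where $X\ot X\cong\be\oplus mX$. If $m$ is odd, then $m=1$.
\end{proposition}

\begin{proof}
We first show that $\C$ is pivotal. Here $e=2$, and $\tC$ is a fusion category with simple objects $\be,\epsilon,\widetilde X,\epsilon\widetilde X$, where $\epsilon$ is the sign object. The ring $\Gr(\tC)/(1+\epsilon)$ is generated by the image $Y$ of $\widetilde X$. It satisfies $Y^2=\eta+sY$, with $\eta=\pm1$ and $s$ an odd integer.

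Let $k=2^j$, and let $r$ be the rotation of
\[
\Hom_\C(X^{\ot k},\be)=\Hom_{\tC}(\widetilde X^{\ot k},\be)\oplus\Hom_{\tC}(\widetilde X^{\ot k},\epsilon)
\]
defined by the equivariant structure of $\widetilde X$. Then $r^k$ is $1$ on the first summand and $-1$ on the second. By Lemma~\ref{key}, the multiplicity of $\epsilon$ in $\widetilde X^{\ot k}$ is divisible by $2^{j-\kappa}$. So the coefficients of $1$ in $X^k\in\ZZ\oplus\ZZ X$ and in $Y^k\in\ZZ\oplus\ZZ Y$ are congruent modulo $2^{j-\kappa}$.

Both $\ZZ_2[X]$ and $\ZZ_2[Y]$ are the unramified quadratic extension of $\ZZ_2$. The sequence $X^{4^i}$ converges to a primitive cube root of unity $a+bX$. Its trace and discriminant give $2a+bm=-1$ and $b^2(m^2+4)=-3$. The limit of $Y^{4^i}$ has the same coefficient $a$. Therefore
\[
\frac{-3m^2}{m^2+4}=(2a+1)^2=\frac{-3s^2}{s^2+4\eta},
\]
that is, $s^2=\eta m^2$. So $\eta=1$ and $s=\pm m$. Replacing $\widetilde X$ by $\epsilon\widetilde X$ if necessary, we get $\widetilde X\ot\widetilde X\cong\be\oplus m\widetilde X$. Thus $\C$ is equivalent to a fusion subcategory of $\tC$, and is pivotal.

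Now apply Proposition~\ref{frob} to $\rho=\FPdim$. The discriminant $m^2+4$ is congruent to $5$ modulo $8$. So $L\cong\Gr(\C)\ot\QQ$ is a quadratic field, the prime $2$ is good and inert, and $\Phi(X)=m-X$. Hence $\nu_2(X)=\lambda(m-X)=m$. Since $W_2(X)$ is one-dimensional, $m=1$.
\end{proof}

\subsection{Hopf algebras of prime power dimension}

\begin{corollary}\label{pp}
Let $H$ be a Hopf algebra over $\CC$ of dimension $q^a$, where $q$ is a prime. Then every nonzero codegree of a one-dimensional representation of $\Gr(\Rep H)$ divides $\dim H$. So does every nonzero trace of a Hopf algebra automorphism of $q$-power order, in particular of a power of $S^2$.
\end{corollary}

\begin{proof}
Let $f$ be the number in question. By Theorems~\ref{Th1} and \ref{Th2}, it generates a Galois invariant ideal supported above $q$. So $f^b=q^cu$ for some integers $b\ge1$, $c\ge0$ and a unit $u$.

Every conjugate of $f$ has absolute value at most $q^a$. This is clear for traces. For codegrees it follows from the inequality $|\chi(X)|\le\dim X$, valid for every one-dimensional representation $\chi$. Taking norms gives $c\le ab$, so $f$ divides $q^a$. The order of $S^2$ is a power of $q$ by Lemma~\ref{ordS}.
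\end{proof}

\begin{example}\label{ex}
Let $q$ be an odd prime and $\zeta$ a primitive $2q$-th root of unity.

(1) Let $H$ be generated by a grouplike element $g$ and an element $x$, with
\[
g^{2q}=1,\qquad x^2=0,\qquad gx=\zeta xg,\qquad\Delta(x)=x\ot1+g^q\ot x .
\]
Then $\dim H=4q$, and the codegree of $V\mapsto\Tr_V(g)$ is $2q(1+\zeta)$. As $1+\zeta$ generates the prime above $q$, this codegree does not divide $4q$. So Corollary~\ref{pp} fails for general dimensions.

(2) Sweedler's four-dimensional Hopf algebra has an automorphism that multiplies its nilpotent generator by $\zeta$. Its trace is $2(1+\zeta)$. So the factor $\ord(\varphi)$ cannot be dropped from Theorem~\ref{Th2}(ii).
\end{example}

\section{Relation with previous results}\label{S7}

1. For fusion categories in characteristic zero, the $d$-number property is due to Ostrik \cite{O2}, and cyclotomicity follows from \cite{ENO1}. The lifting theorem of \cite{ENO1} transfers both to fusion categories of nonzero global dimension in characteristic $p$. Our proof uses neither lifting nor the Drinfeld center.

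2. Codegrees of non-semisimple categories appear in \cite{EGNO2,EN}, where they are used to prove semisimplicity in dimensions $p$ and $pq$ in characteristic zero. The definition and the one-dimensional case of Lemma~\ref{idem}(i) are taken from there.

3. In characteristic zero, the restriction in Proposition~\ref{near} is known; see \cite{EvG,O3,Sc}. Rank two categories in characteristic zero were classified in \cite{O1}. In positive characteristic, Gelaki \cite{G} settled the case $p\equiv3\pmod4$ and excluded $m=2$ for odd $p$. The signed fusion ring in the proof of Proposition~\ref{rank2} is used in \cite{G}, following Thornton.

4. Several of our techniques have precedents. Congruences between $\nu_q(X)$ and the dimension of the invariants in $X^{\ot q}$ were used in \cite{KSZ} to prove Cauchy's theorem for semisimple Hopf algebras. Recurrence relations for indicators of non-semisimple Hopf algebras are studied in \cite{KMN,Sh2}. The use of the regular character in Lemma~\ref{period} goes back to Larson and Radford \cite{LR}. A cyclic trace formula for the canonical element, with Brauer traces, is the subject of \cite{CT}. Comparing Frobenius congruences for traces at many primes is the method of Zalesskii's theorem on idempotents in group rings \cite{Z}.

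\section{Questions}\label{S8}

Two problems are left open by our method.

{\bf Question 1.} Does every nonzero codegree of a finite tensor category, in any characteristic, divide a power of its Frobenius--Perron dimension?

{\bf Question 2.} Is there a fusion category in positive characteristic, not assumed pivotal, with the rule $X\ot X\cong\be\oplus mX$ for some even $m>0$?

\end{document}
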